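\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\tC}{\widetilde C}

\title{The motive of a quadric bundle over a surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bouali constructed explicit relative Chow--K\"unneth projectors for a quadric bundle of odd relative dimension over a surface, and deduced an absolute decomposition satisfying Murre's conjectures I, II and III. We give a short proof of his theorem. The main point is that the projectors add up to the diagonal. This follows from two observations: the initial projectors generate the ring of relative correspondences as a right ideal, which can be checked on one quadric at a time, and the Gram--Schmidt process does not change this ideal. The proof uses no nilpotence theorem, no mixed motives and no decomposition theorem.
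\end{abstract}

\section{Introduction}

The ground field is $\mathbb C$. Chow groups and cohomology groups are tensored with $\Q$.

Murre \cite{Mu93} proposed to construct the conjectural filtration of Bloch and Beilinson from a decomposition of the diagonal.

\begin{df}
Let $X$ be smooth and projective of dimension $n$. A \emph{Chow--K\"unneth decomposition} of $X$ is a family of mutually orthogonal idempotents $\Pi_0,\dots,\Pi_{2n}\in\CH_n(X\times X)$ with sum $\Delta_X$, such that $\Pi_w$ projects $H^*(X)$ onto $H^w(X)$. We are concerned with three of Murre's conjectures.
\begin{itemize}
\item[I.] Such a decomposition exists.
\item[II.] $\Pi_w$ kills $\CH^l(X)$ unless $l\le w\le 2l$.
\item[III.] The kernel of $\Pi_{2l}$ on $\CH^l(X)$ is $\CH^l(X)_{\hom}$.
\end{itemize}
\end{df}

These hold for curves and for surfaces \cite{Mu90,Mu93}. For a variety fibred over a smooth projective surface $S$, one may first look for a decomposition over $S$, in the category of Corti and Hanamura \cite{CH} (see also \cite[Ch.~8]{MNP}). For $Y,Z$ smooth, equidimensional and projective over $S$, put
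\[
\Corr^r_S(Y,Z)=\CH_{\dim Z-r}(Y\times_SZ),\qquad
\beta\circ\alpha=\mathrm{pr}_*\,\delta^!(\alpha\times\beta).
\]
Here $\delta^!$ is the refined Gysin map of the diagonal of the middle variety, and $\mathrm{pr}$ forgets the middle factor. A relative motive is a triple $(Y,p)(a)$ with $p\in\Corr^0_S(Y,Y)$ idempotent and $a\in\mathbb Z$, and
\[
\Hom\big((Y,p)(a),(Z,q)(b)\big)=q\circ\Corr_S^{b-a}(Y,Z)\circ p .
\]
The category comes with two additive functors. One goes to absolute Chow motives and pushes cycles from $Y\times_SZ$ to $Y\times Z$. The other, the \emph{realization}, goes to $D^b_c(S,\Q)$. For $y\colon Y\to S$ it sends $(Y,p)(a)$ to the image of $p$ on $Ry_*\Q[2a]$.

\begin{df}
A \emph{relative Chow--K\"unneth decomposition} of $f\colon X\to S$ is a family of mutually orthogonal idempotents in $\Corr_S^0(X,X)$ with sum $\Delta_X$, whose $k$-th member acts on the perverse sheaf ${}^p\mathcal H^j(Rf_*\Q[2])$ as the identity if $j=k$ and as zero otherwise. (The shift by $\dim S=2$ makes the numbering start at $0$.)
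\end{df}

From now on $f\colon X\to S$ is a \emph{quadric bundle} of relative dimension $2m-1$, that is, a flat family of quadric hypersurfaces in a $\PP^{2m}$-bundle $\PP(\mathcal E)\to S$. We make the hypotheses of \cite{Bo}:
\begin{itemize}
\item $X$ and $S$ are smooth and projective, and $\dim S=2$;
\item the discriminant curve $C\subset S$ is smooth and irreducible;
\item the \'etale double covering $\tC\to C$, which parametrizes the two families of $m$-planes on the singular fibres (see \S\ref{fibres}), is nontrivial.
\end{itemize}
Let $\tau$ be the involution of $\tC$ and put $\rho=\frac12(1-\tau)\in\Corr^0_S(\tC,\tC)$. The \emph{Prym motive} is $(\tC,\rho)$.

The projectors depend on two choices. First, for $0\le i\le 2m-1$, let $\xi_i$ be the class of a relative linear section of $X$ of relative dimension $i$, viewed as a correspondence from $S$ to $X$. With $h=c_1(\mathcal O(1))$, all we use is that
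\begin{equation}\label{xi}
\xi_{2m-1-i}\in h^i+\sum_{j<i}h^j\cdot f^*\CH^{i-j}(S).
\end{equation}
One may simply take $\xi_{2m-1-i}=h^i$.

Second, in the variety of $m$-planes contained in fibres of $f$, choose a multisection of degree $d$ over $\tC$, and let $W$ be its normalization. Let $\Gamma\subset W\times_SX$ be the tautological $\PP^m$-bundle over $W$. It is flat over $\tC$. Let $\gamma\in\Corr_S^m(\tC,X)$ be the push-forward of $[\Gamma]$.

\begin{df}[\cite{Bo}]\label{proj}
In the ring $A=\Corr_S^0(X,X)$ put
\[
p_{2i}=\tfrac12\,\xi_{2m-1-i}\circ{}^t\xi_i\quad(0\le i\le 2m-1),\qquad
p_\infty=\frac{(-1)^m}{(2d)^2}\,\gamma\circ(1-\tau)\circ{}^t\gamma .
\]
We also write $p_{2m-1}$ for $p_\infty$. Thus the index $k$ of $p_k$ runs over $0,2,\dots,4m-2$ and $2m-1$.
\end{df}

In the arXiv text of \cite{Bo} the denominator is printed as $d^2$. To get an idempotent it must be the square of the degree $2d$ of $W$ over $C$, as in \cite[\S2.4]{NS}.

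One \emph{pass} of the Gram--Schmidt process \cite[Lemma~2.12]{Vi1} replaces a finite ordered family $(q_k)$ by
\begin{equation}\label{pass}
q_k'=u_kq_kv_k,\qquad u_k=\prod_{j<k}(1-\tfrac12q_j),\qquad v_k=\prod_{j>k}(1-\tfrac12q_j),
\end{equation}
where the indices increase from left to right in each product. As in \cite[\S2]{Bo}, the \emph{orthonormalization} $(p_k^N)$ is obtained by applying two passes to $(p_{2i})$, inserting $p_\infty$ at the index $2m-1$, and applying one more pass.

\begin{thm}[Bouali {\cite[Theorem~1.12]{Bo}}]\label{main}
Under the hypotheses above:
\begin{enumerate}
\item[(1)] The $p^N_{2i}$ and $p^N_\infty=p^N_{2m-1}$ form a relative Chow--K\"unneth decomposition of $f$. They cut out the summands of an isomorphism of relative motives
\[
(X,\Delta_X)\simeq\bigoplus_{i=0}^{2m-1}(S,\Delta_S)(-i)\ \oplus\ (\tC,\rho)(-m).
\]
\item[(2)] Refining them by Murre's projectors of $S$ gives a Chow--K\"unneth decomposition of $X$ for which conjectures I, II and III hold.
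\end{enumerate}
\end{thm}

\begin{rem}
The theorem refines, with rational coefficients, a result of Beauville \cite{Be} for $S=\PP^2$. Conic bundles were treated by Nagel and Saito \cite{NS}, and Bouali extends their method. He computes the action of the projectors on $Rf_*\Q$ using the decomposition theorem. He then finds generators for $\CH_{2m+1}(X\times_SX)$ by means of a blow-up and of cellular decompositions over finite coverings, and composes them to show that $\Delta_X-\sum p_k^N$ is nilpotent.

Two other approaches give existence theorems in greater generality. Vial \cite{Vi2,Vi3} proves I, II and III for all smooth projective total spaces of quadric bundles over surfaces, working with absolute motives. Cavicchi, D\'eglise and Nagel \cite{CDN} obtain relative decompositions for regular quadric bundles over bases of any dimension, using mixed motives, weight structures and motivic intermediate extensions.
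\end{rem}

Our proof has three steps.
\begin{itemize}
\item The Gram--Schmidt process preserves the right ideal $\sum p_kA$, just as the classical process preserves the span of a family of vectors.
\item This right ideal is all of $A$, because the Chow groups of each fibre are spanned by linear sections and $m$-planes. Hence $\sum p_k^N=\Delta_X$.
\item The actions on perverse sheaves and on Chow groups are read off from the resulting isomorphism of motives.
\end{itemize}

The closest earlier argument is Vial's. The induction in the second step is the one behind the projective bundle formula, and he applies it to linear sections of fibrations in \cite[\S3]{Vi3}. We add the Prym correspondence to the linear sections and run the induction on $X\times_SX\to X$, so that it reaches the diagonal. This last device is the idea of Manin's identity principle \cite{Ma}. Surjectivity on Chow groups plays a similar role in the work of de Cataldo and Migliorini on Hilbert schemes \cite{dCM}.

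Section~\ref{I} contains the first step, Section~\ref{II} the second step and part (1), and Section~\ref{cons} part (2). The Appendix computes one intersection number and recalls the geometry of the fibres. No result of \cite{Bo,NS,Vi1,Vi2,Vi3,CDN} is assumed.

\section{Relative Chow--K\"unneth decomposition I: the projectors}\label{I}

Define relative motives $M_k$ and morphisms
$M_k\xrightarrow{\phi_k}(X,\Delta_X)\xrightarrow{\psi_k}M_k$ by
\begin{align*}
M_{2i}&=(S,\Delta_S)(-i), & \phi_{2i}&=\xi_{2m-1-i}, & \psi_{2i}&=\tfrac12\,{}^t\xi_i,\\
M_{2m-1}&=(\tC,\rho)(-m), & \phi_{2m-1}&=\gamma\circ\rho, & \psi_{2m-1}&=\tfrac{(-1)^m}{2d^2}\,\rho\circ{}^t\gamma .
\end{align*}
Then $p_k=\phi_k\psi_k$ for all $k$.

\begin{prop}\label{homs}
\begin{enumerate}
\item[(i)] $\psi_k\phi_k=\mathrm{id}_{M_k}$. Hence $p_k$ is idempotent, $p_k\phi_k=\phi_k$, and $(X,p_k)\simeq M_k$.
\item[(ii)] $\Hom(M_k,M_j)=0$ unless $k-j\in\{0,2,3,4\}$.
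\end{enumerate}
\end{prop}

\begin{proof}
(i) The fibres have degree $2$, so $\psi_{2i}\phi_{2i}=\frac12f_*(\xi_i\cdot\xi_{2m-1-i})=[S]$. For $k=2m-1$ use ${}^t\gamma\circ\gamma=(-1)^m2d^2\rho$, which is Proposition~\ref{number}.

(ii) Write a superscript $-$ for the part on which $\tau=-1$. By definition,
\begin{gather*}
\Hom(M_{2i},M_{2j})=\CH^{i-j}(S),\\
\Hom(M_{2i},M_{2m-1})=\CH^{i-m}(\tC)^-,\qquad
\Hom(M_{2m-1},M_{2j})=\CH^{m-1-j}(\tC)^- .
\end{gather*}
The first group vanishes unless $0\le i-j\le2$. Since $\tC$ is a connected curve, $\CH^l(\tC)^-$ vanishes unless $l=1$, and $l=1$ corresponds to a difference of $3$ between the indices.
\end{proof}

Call a finite ordered family $(q_k)$ of idempotents of $A$ \emph{triangular} if $q_jq_k=0$ for $j>k$. Parts (a) and (b) of the next lemma are a variant of Vial's \cite[Lemma~2.12]{Vi1}, \cite[\S2.1]{Vi2}. Part (c) is what lets us avoid a nilpotence theorem.

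\begin{lem}\label{GS}
Let $(q_k)$ be triangular, and define $(q_k')$ by \eqref{pass}.
\begin{enumerate}
\item[(a)] $(q_k')$ is a triangular family of idempotents, and $(X,q_k')\simeq(X,q_k)$.
\item[(b)] If a two-sided ideal $I$ contains $q_jq_k$ for all $j\ne k$, then $I^2$ contains $q_j'q_k'$ for all $j\neq k$.
\item[(c)] $\sum_kq_k'A=\sum_kq_kA$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $q_j'q_k'=u_j(q_jv_ju_kq_k)v_k$. Expand the bracket into words in the $q_l$. A word vanishes unless its indices are nondecreasing. If $j>k$, no word survives. If $j=k$, only $q_kq_k$ survives, so
\[
(q_kv_k)(u_kq_k)=q_k,\qquad (u_kq_k)(q_kv_k)=q_k' .
\]
This proves (a). If $j<k$, the words involving no index other than $j$ and $k$ add up to
\[
q_j(1-\tfrac12q_k)(1-\tfrac12q_j)q_k=(1-\tfrac12-\tfrac12)\,q_jq_k=0 .
\]
Every other surviving word contains a factor $q_aq_bq_c=(q_aq_b)(q_bq_c)$ with $a<b<c$. This proves (b).

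The element $1-\frac12q_j$ has inverse $1+q_j$. So $v_k$ is a unit and $q_k'A=u_kq_kA$. Moreover $u_kq_k-q_k\in\sum_{j<k}q_jA$. By induction on $k$ we get $\sum_{j\le k}q_j'A=\sum_{j\le k}q_jA$, which proves (c).
\end{proof}

\begin{prop}\label{orth}
The $p_k^N$ are mutually orthogonal idempotents, $(X,p_k^N)\simeq M_k$, and $\sum_kp_k^NA=\sum_kp_kA$.
\end{prop}

\begin{proof}
Let $I_r\subset A$ be the two-sided ideal spanned by all composites
\[
(X,\Delta_X)\to M_k\to M_j\to(X,\Delta_X)\qquad\text{with }k-j\ge r.
\]
By Proposition~\ref{homs}(ii), a nonzero morphism between the $M_k$ never raises the index and lowers it by at most $4$. Hence $I_rI_s\subset I_{r+s}$ and $I_5=0$.

If $q_k$ are idempotents with $(X,q_k)\simeq M_k$, then $q_jq_k$ factors through a morphism $M_k\to M_j$. So, by the same proposition, the family is triangular, $q_jq_k\in I_2$ for $j\ne k$, and $q_jq_k\in I_3$ for $k-j$ odd. Therefore Lemma~\ref{GS} applies at each of the three passes, and only orthogonality remains to be checked. After two passes, products of distinct idempotents of even index lie in $I_2^4=0$. Once $p_\infty$ is inserted, all products with $j\ne k$ lie in $I_3$. After the last pass they lie in $I_3^2=0$.
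\end{proof}

\section{Relative Chow--K\"unneth decomposition II: the diagonal}\label{II}

\begin{thm}\label{gen}
We have $\sum_kp_k\circ\CH_*(X\times_SX)=\CH_*(X\times_SX)$. In particular $\sum_kp_kA=A$.
\end{thm}

\begin{proof}
Call the left side $J$. Since $\phi_k=p_k\phi_k$, it contains $\phi_k\circ\alpha$ for every relative correspondence $\alpha$, of any degree, from $X$ to $S$ (if $k$ is even) or to $\tC$ (if $k=2m-1$).

Let $T\subset X$ be an irreducible closed subvariety. The following classes on $T\times_SX$ push forward into $J$.
\begin{enumerate}
\item[(a)] The classes $h^i\cap[T\times_SX]$ for $0\le i\le 2m-1$, with $h$ taken from the second factor. Indeed, $f$ is flat, so such a class gives $h^i\circ[T]$. By \eqref{xi}, $h^i=\sum_{j\le i}\phi_{2j}\circ c_{ij}$ for suitable $c_{ij}\in\CH^{i-j}(S)$.
\item[(b)] For a subvariety $V\subset T\times_S\tC$, the image of
$[V\times_{\tC}\Gamma]-[\tau V\times_{\tC}\Gamma]$. Indeed, $\Gamma\to\tC$ is flat, so this class gives $\gamma\circ(1-\tau)\circ[V]=2\phi_{2m-1}\circ[V]$.
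\end{enumerate}
In both cases flatness makes the fibre product regularly embedded in the product, with the expected codimension. So $\delta^!$ yields its fundamental class.

We show by induction on $\dim T$ that all of $\CH_*(T\times_SX)$ pushes forward into $J$. The case $T=X$ is the theorem. Let $Q$ be the generic fibre of $T\times_SX\to T$, a quadric over $K=\mathbb C(T)$. By the localization sequence, a class that vanishes on $Q$ is supported over a proper closed subset of $T$. Such a class is zero if $T$ is a point, and is covered by the induction hypothesis otherwise. It therefore suffices to prove that the restrictions of (a) and (b) span $\CH_*(Q)$.

As the coefficients are rational, $\CH_*(Q)$ injects into the Galois invariants of $\CH_*(Q_{\overline K})$. If $f(T)\not\subset C$, then $\CH_*(Q_{\overline K})$ is spanned by the $h^i$, and (a) suffices. If $f(T)\subset C$, it is spanned by the $h^i$ and by the difference $\lambda$ of two $m$-planes from opposite families (\S\ref{fibres}). There are two cases.
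\begin{itemize}
\item Some element of $\mathrm{Gal}(\overline K/K)$ exchanges the two families. It fixes the $h^i$ and sends $\lambda$ to $-\lambda$, so the invariants are spanned by the $h^i$. Again (a) suffices.
\item Each family is defined over $K$, and so is a $K$-point of $T\times_S\tC$. Let $V$ be the closure of one of these points. Since $W\to\tC$ is finite and flat of degree $d$, the class (b) restricts to $\pm d\lambda$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Theorem~\ref{gen} and Proposition~\ref{orth}, we can write $\Delta_X=\sum_kp_k^Na_k$ with $a_k\in A$. Multiplying on the left by $p_j^N$ gives $p_j^N=p_j^Na_j$. Hence
\[
\Delta_X=\sum_kp_k^N,\qquad (X,\Delta_X)=\bigoplus_k(X,p_k^N)\simeq\bigoplus_kM_k .
\]
Let $\mathcal L$ be the anti-invariant part of the direct image of $\Q_{\tC}$ on $S$. It is a rank one local system on $C$, extended by zero. Applying the realization functor and shifting by $2$, we get
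\[
Rf_*\Q[2]\simeq\bigoplus_{i=0}^{2m-1}(\Q_S[2])[-2i]\ \oplus\ (\mathcal L[1])[-(2m-1)],
\]
and the $p_k^N$ act as the projections onto these summands. Both $\Q_S[2]$ and $\mathcal L[1]$ are perverse. So the image of $p_k^N$ is concentrated in perverse degree $k$, as required.
\end{proof}

\section{Consequences}\label{cons}

\subsection{The absolute decomposition}

Say that an absolute Chow motive $N$ has \emph{Murre weight} $w$ if
\begin{enumerate}
\item[(i)] $H^k(N)=0$ for $k\ne w$;
\item[(ii)] $\CH^l(N)=0$ unless $l\le w\le2l$;
\item[(iii)] the cycle class map $\CH^l(N)\to H^{2l}(N)$ is injective when $w=2l$.
\end{enumerate}
This property is stable under direct sums. We have $H^k(N(-i))=H^{k-2i}(N)$ and $\CH^l(N(-i))=\CH^{l-i}(N)$. So if $N$ has Murre weight $w$ and $i\ge0$, then $N(-i)$ has Murre weight $w+2i$.

Murre's theorem on surfaces \cite{Mu90} (see also \cite[Ch.~6]{MNP}) provides a decomposition $(S,\Delta_S)=\bigoplus_{j=0}^4(S,\pi_j)$ in which $(S,\pi_j)$ has Murre weight $j$. The Prym motive has Murre weight $1$, because $\tau$ acts trivially on $H^0$, $H^2$ and $\CH^0$ of the connected curve $\tC$.

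\begin{proof}[Proof of Theorem~\ref{main}(2)]
Pass to absolute motives in part (1) and decompose each copy of $S$. This gives $(X,\Delta_X)\simeq\bigoplus_{w=0}^{4m+2}N_w$, where
\[
N_w=\bigoplus_{2i+j=w}(S,\pi_j)(-i)\ \oplus\
\begin{cases}(\tC,\rho)(-m)&\text{if }w=2m+1,\\ 0&\text{otherwise.}\end{cases}
\]
Let $\Pi_w$ be the projector onto $N_w$. Since $N_w$ has Murre weight $w$, condition (i) gives conjecture I and condition (ii) gives conjecture II. For $z\in\CH^l(X)$, the cycles $z$ and $\Pi_{2l}z$ have the same cohomology class. By (iii), this class vanishes exactly when $\Pi_{2l}z=0$. This is conjecture III.
\end{proof}

\subsection{Nilpotence}

The main technical result of \cite{Bo} is its Theorem~3.1, which gives $R^9=0$ for $R\in A$ acting as zero on $Rf_*\Q$. It now follows from the decomposition, with a smaller exponent.

\begin{cor}
If $R\in A$ acts as zero on the perverse cohomology of $Rf_*\Q$, then $R^3=0$.
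\end{cor}

\begin{proof}
Write $R=\sum_{j,k}p_j^NRp_k^N$. The terms with $j=k$ vanish, since $\End(M_k)=\Q$ and $M_k$ has nonzero realization. The others lie in the ideal $I_2$ from the proof of Proposition~\ref{orth}, and $I_2^3=0$.
\end{proof}

\section{Appendix}

\subsection{The intersection number}

The following formula is due to Nagel and Saito for $m=1$ \cite[Proposition~2.5]{NS} and to Bouali in general \cite[\S5.1]{Bo}. We derive it from the excess intersection formula.

\begin{prop}\label{number}
${}^t\gamma\circ\gamma=(-1)^md^2(1-\tau)$ in $\Corr_S^0(\tC,\tC)$.
\end{prop}

\begin{proof}
Put $Y=\Gamma\times_X\Gamma$. The class ${}^t\gamma\circ\gamma$ is the push-forward of $\delta^![\Gamma\times\Gamma]\in\CH_1(Y)$ along
\[
Y\to W\times_SW\to\tC\times_S\tC .
\]
The target is the disjoint union of two curves, the graphs of $1$ and $\tau$, and $W\times_SW$ has degree $d^2$ over each. To find the two coefficients we may delete finitely many points of $S$.

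The fibre of $Y$ over $(w,w')$ is the intersection of the two corresponding $m$-planes. It is nonempty, as both contain the vertex of the quadric. So we may assume that $W\times_SW$ is smooth and that over each of its components $B$ the scheme $Y$ is a $\PP^e$-bundle, for some $e\ge0$ depending on $B$. Over $B$, the excess intersection formula \cite[Theorem~6.3]{Fu} reads
\[
\delta^![\Gamma\times\Gamma]=c_e(\mathcal N)\cap[Y],\qquad
\mathcal N=T_X|_Y\big/N_{Y/\Gamma\times\Gamma},\qquad \operatorname{rank}\mathcal N=e .
\]
Restrict to a fibre $\PP^e$. Bundles pulled back from $S$, $W$ or $B$ become trivial there, so
\[
c(\mathcal N)=\frac{c(T_X)\,c(T_Y)}{c(T_{\Gamma\times\Gamma})}
=\frac{(1+h)^{2m+1}}{1+2h}\cdot\frac{(1+h)^{e+1}}{(1+h)^{2m+2}}
=\frac{(1+h)^e}{1+2h}.
\]
The coefficient of $h^e$ is $\sum_j\binom ej(-2)^{e-j}=(-1)^e$. Thus $B$ appears with multiplicity $(-1)^e$. By \S\ref{fibres}, this is $(-1)^m$ if $B$ lies over the graph of $1$, and $-(-1)^m$ if $B$ lies over the graph of $\tau$.
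\end{proof}

\subsection{The fibres and their Chow groups}\label{fibres}

Everything in this subsection is classical.

First, the singular fibres have corank one (compare \cite[Proposition~1.2]{Be}). Near a point $s\in S$ of corank $r$, the equation of $X$ is the orthogonal sum of a nondegenerate form and a form in $r$ variables that vanishes at $s$. Let $t_1b_1+t_2b_2$ be the linear part of the latter in local coordinates $t_1,t_2$. Since $X$ is smooth, the quadratic forms $b_1,b_2$ have no common zero in $\PP^{r-1}$. Hence $r\le2$. If $r=2$, then $\det(t_1b_1+t_2b_2)$ has two distinct roots, so $C$ has a node at $s$. This is excluded.

Next let $Q'$ be a smooth quadric over an algebraically closed field of characteristic zero (see \cite[\S6.1]{GH} and \cite[\S68]{EKM}). If $\dim Q'$ is odd, $\CH_*(Q')$ is spanned by the powers of $h$. If $\dim Q'=2r$, the $r$-planes on $Q'$ form two families, and planes of one family are rationally equivalent. Two planes are in the same family exactly when the dimension of their intersection is congruent to $r$ modulo $2$, with $\dim\emptyset=-1$. In this case $\CH_*(Q')$ is spanned by the powers of $h$ and the difference of two planes from opposite families.

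A geometric fibre $Q$ of $f$ over $C$ is a cone, with vertex a point $v$, over such a $Q'$ with $r=m-1$. Its $m$-planes are the cones over the $(m-1)$-planes of $Q'$. So they form two families, and two of them are in the same family exactly when the dimension of their intersection is congruent to $m$ modulo $2$. Since $Q\setminus\{v\}$ is a line bundle over $Q'$, the group $\CH_*(Q)$ is spanned by $v$ and by cones over cycles of $Q'$. Every point is joined to $v$ by a line, so $[v]=\frac12h^{2m-1}$. Therefore $\CH_*(Q)$ is spanned by $1,h,\dots,h^{2m-1}$ and the difference of two $m$-planes from opposite families.

\end{document}
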